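# Universal limits on the upscattering of ultracold neutrons by hydrogen

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive upper limits on the upscattering of ultracold neutrons (UCN) that need no model of the hydrogen motion. In the incoherent approximation, a proton in any system in equilibrium at temperature $T$ obeys $\sigma_{up}v\le0.80\,\sigma_b\sqrt{2T/m}$. The power of $T$ is optimal, and the constant cannot be smaller than 0.366. For harmonic systems the constant drops to 0.47, and to 0.42 at isotropic sites, with all phonon orders included. Localized hydrogen obeys a $T^{3/2}$ limit, however anharmonic its binding. The subbarrier model of UCN losses on copper was previously rejected for three trial spectra in the one-phonon approximation. With the published normalization of the data, we reject it for every harmonic spectrum and for every binding with an rms amplitude below 0.48 Å at 77 K.

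PACS: 61.12.-q, 61.12.Bt, 61.12.Ex

## Introduction

Surface hydrogen limits the storage of UCN in many material bottles, but its chemical state is seldom known. Three observations set the problem:

- Arzumanov et al. [1,2] found a nearly linear temperature dependence of the loss rate in a copper bottle, which continues below 77 K.
- Beryllium traps keep a loss factor near $3\cdot10^{-5}$ at 6.5–10 K, far above the calculated one [3,4].
- Even for polyethylene, the measured upscattering cross section is about half of the calculated value [5].

The main conclusion of [1] was that hydrogen dissolved in the wall (the subbarrier model) cannot produce the observed loss, whereas an ice-like film that neutrons enter (the $1/v$ model) can. The rejection rested on a one-phonon calculation with the copper spectrum and three trial optical frequencies. Soft defect modes, multiphonon processes, tunnelling and diffusion were not covered. The authors also asked whether rescattering could enhance the effect of slow excitations. Serebrov [6] later defended dissolved hydrogen and attributed the temperature dependence to a shutter leak.

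To our knowledge, all earlier calculations specify the dynamics first. This holds for the phonon expansion [7] and its recent refinements [8,9], for diffusing adsorbed hydrogen [10], and for the applications of multiple scattering theory [11]. Such calculations cannot say whether some other state of hydrogen would scatter much more strongly. Sum rules do not settle this directly. They constrain integrals at fixed momentum transfer, while UCN sample the scattering law along a single parabola.

Here we bound the cross section over all dynamics at once. We use Van Hove's time representation [12] with Schofield's shift to complex time [13]. The positivity of the resulting position distribution is known from path-integral work [14], and related correlators have been used to bound equilibration times [15]. Our step is to combine this positivity with the $t^{-3/2}$ decay of the neutron propagator.

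## Description of the Model

We put $k_B=1$. Let $m$ be the neutron mass, $\sigma_b=82.0$ b the bound cross section of hydrogen, and $v_T=\sqrt{2T/m}$. The dimensionless coefficient $A$ of the $1/v$ law is defined by

$$\lim_{v\to0}\sigma_{up}v=A\,\sigma_bv_T. \qquad (1)$$

As in [1], we use the Fermi pseudopotential, the golden rule and the incoherent approximation. Contributions of different protons then add, so it is enough to treat one proton, with position $\mathbf R$.

The Hamiltonian $H$ of the proton and its surroundings is arbitrary, provided the partition function $Z$ is finite. Infinite systems are limits of finite ones and inherit the bounds. Frozen disorder is treated one configuration at a time.

In the derivations, the unit of energy is $2T$ and the unit of length is $\hbar/\sqrt{4mT}$. The neutron energy is then $k^2$, the populations are $p_i=e^{-2E_i}/Z$, and the golden rule reads

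$$A=\frac1{\pi\sqrt2}\int d^3k\sum_{i,f}p_i\,|\langle f|e^{-i\mathbf k\mathbf R}|i\rangle|^2\,\delta(E_i-E_f-k^2). \qquad (2)$$

Put $z=1+is$, where $s$ is time in units of $\hbar/2T$. Let $\Pi(X)$ project on the states with $\mathbf R\in X$, and define

$$P_s(X\times Y)=Z^{-1}\,\|\Pi(X)e^{-zH}\Pi(Y)\|_{HS}^2, \qquad (3)$$

with the Hilbert–Schmidt norm. This is a probability measure on pairs of positions $(\mathbf x,\mathbf y)$. Both of its marginals equal the thermal distribution of $\mathbf R$. For bounded functions $a$ and $b$,

$$\int a(\mathbf x)b(\mathbf y)\,dP_s=Z^{-1}\sum_{i,f}e^{-\bar zE_i-zE_f}\langle i|a(\mathbf R)|f\rangle\langle f|b(\mathbf R)|i\rangle. \qquad (4)$$

On the energy shell of (2), $e^{-2E_i}=e^{-E_i-E_f-k^2}$. We write the delta function as an integral over $s$, apply (4), and do the Gaussian integral over $\mathbf k$. Since $A$ is real, the result is

$$A=\frac1{2\sqrt{2\pi}}\int_{-\infty}^{\infty}ds\,\langle K(u,s)\rangle_s,\qquad K(u,s)={\rm Re}\left[z^{-3/2}e^{-u/z}\right]. \qquad (5)$$

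Here $u=|\mathbf x-\mathbf y|^2/4$, and $\langle\cdot\rangle_s$ is the average over $P_s$.

To justify the interchanges, first keep only the lowest $N$ levels. Each pair $(i,f)$ gives a continuous energy density whose Fourier transform is $O(|z|^{-3/2})$, so Fourier inversion applies. As $N\to\infty$, the sum (2) converges monotonically. The truncated $e^{-zH}$ converges in Hilbert–Schmidt norm and $|K|\le|z|^{-3/2}$, so (5) follows by dominated convergence.

All information about the material is now contained in a probability measure. Any upper bound on the elementary function $K$ therefore bounds the cross section.

## Theoretical results

We use the notation

$$s=\tan\theta,\qquad \alpha=\pi/5,\qquad c=\cos\alpha=0.80902,\qquad c^{5/2}=0.58870.$$

Since $K$ is even in $s$, we describe it for $s>0$. Two integrals will be needed:

$$\int_0^s{\rm Re}\,z^{-3/2}ds=2\cos^{1/2}\theta\,\sin\frac\theta2,\qquad \int_0^s{\rm Re}\,z^{-5/2}ds=\frac23\cos^{3/2}\theta\,\sin\frac{3\theta}2. \qquad (6)$$

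**Arbitrary dynamics.** With $\varphi=u\sin\theta\cos\theta\ge0$,

$$K=\cos^{3/2}\theta\;e^{-\varphi\cot\theta}\cos\left(\varphi-\tfrac32\theta\right),\qquad \partial_uK=-\cos^{5/2}\theta\;e^{-\varphi\cot\theta}\cos\left(\varphi-\tfrac52\theta\right). \qquad (7)$$

The interior maxima of $K$ lie at the positive values of $\varphi_n=\frac52(\theta-\alpha)+2\pi n$. Their heights are $\cos^{3/2}\theta\,\sin\theta\,e^{-\varphi_n\cot\theta}$.

For $\theta\le\alpha$ we have $\cos\frac32\theta\ge\sin\theta$, so the global maximum is at $u=0$. For $\theta>\alpha$, $K$ increases up to $\varphi_0$, which is its global maximum. We insert these maxima in (5), use (6), and substitute $\cos\theta=cy^2$:

$$A\le\sqrt{\frac{2c}\pi}\left[\sin\frac\alpha2+\int_0^1e^{-X}dy\right],\qquad X=\tfrac52(\theta-\alpha)\cot\theta. \qquad (8)$$

Concavity of the arccosine on $[0,c]$ gives $\theta-\alpha\ge\frac{3\pi}{10}(1-y^2)$, and also $\cot\theta\ge cy^2$. Hence $X\ge a_0y^2(1-y^2)$ with $a_0=3\pi c/4=1.9062$. From $e^{-x}\le1-x+x^2/2$, the integral in (8) is at most

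$$1-\frac{2a_0}{15}+\frac{4a_0^2}{315}<0.793.$$

The right side of (8) is thus below $0.718\,(0.310+0.793)<0.80$. For **every Hamiltonian and every temperature**,

$$\boxed{\;\sigma_{up}v\le0.80\,\sigma_b\sqrt{2T/m}\;} \qquad (9)$$

The same argument limits small energy transfers. A weight $e^{-ak^2}$ in (2) replaces $z$ by $z+a$ in $K$. After rescaling $s$ and $u$, this multiplies the bound by $(1+a)^{-1/2}$. The part of $A$ with $k^2\le\varepsilon$ is therefore at most $0.80\,e^{a\varepsilon}a^{-1/2}$. Taking $a=1/(2\varepsilon)$ and restoring units, we get for final energies $E'\le\varepsilon$

$$\sigma_{up}(E'\le\varepsilon)\,v\le1.32\,\sigma_b\sqrt{2\varepsilon/m}, \qquad (10)$$

independently of the temperature.

**Harmonic dynamics.** For a harmonic system, $\mathbf x-\mathbf y$ is Gaussian. Its characteristic function is $\exp(-\mathbf k\cdot W(s)\mathbf k)$, with the standard width function [16]

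$$W(s)=\int g(d\omega)\,\frac{\cosh\omega-\cos\omega s}{\omega\sinh\omega}. \qquad (11)$$

Here $g$ is the positive semidefinite matrix of the generalized density of states, including the mass factor. Free gases in two or three dimensions and Langevin diffusion are limiting cases. If $a_j\ge1$ are the eigenvalues of $1+W(s)$, then

$$\langle K\rangle_s={\rm Re}\prod_{j=1}^3(a_j+is)^{-1/2}=s^{-3/2}\cos\left(\tfrac32\bar\theta\right)\prod_j\sin^{1/2}\theta_j, \qquad (12)$$

where $\theta_j=\arg(a_j+is)\in(0,\theta]$ and $\bar\theta$ is their mean.

Define $F(\theta)=\sin^{3/2}\theta\,\cos\frac32\theta$. Its derivative is $\frac32\sin^{1/2}\theta\,\cos\frac52\theta$, so it rises to $F(\alpha)=\sin^{5/2}\alpha$ and then falls. Whenever (12) is positive, concavity of $\ln\sin$ bounds it by $s^{-3/2}F(\bar\theta)$. In all cases, therefore,

$$\langle K\rangle_s\le s^{-3/2}F(\min(\theta,\alpha)).$$

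By (6), the integral of the right side over $s>0$ is $2\sqrt c\,(\sin\frac\alpha2+\sin^2\alpha)$. This equals $2c^{5/2}$, because $\sin\frac\alpha2=\cos2\alpha$. For any spectrum and any anisotropy, to all phonon orders,

$$A\le\sqrt{2/\pi}\,\cos^{5/2}(\pi/5)<0.47. \qquad (13)$$

At an isotropic site, as assumed in [1], we can do better. Now $W$ is a scalar $w(s)$. Since $0\le1-\cos\omega s\le s^2(\cosh\omega-1)$, it satisfies

$$w_0\le w(s)\le w_0(1+s^2),\qquad w_0=w(0).$$

The case $w_0=0$ gives $A=0$. Otherwise put $s=(1+w_0)t$, $\kappa=w_0(1+w_0)$ and $\cot\vartheta=2\sqrt\kappa$, so that $1+2w_0=1/\sin\vartheta$. Then

$$A=\frac1{\sqrt{2\pi(1+w_0)}}\int_0^\infty{\rm Re}\,[a(t)+it]^{-3/2}dt,\qquad 1\le a(t)\le1+\kappa t^2. \qquad (14)$$

The integrand increases with $a$ up to $a=t\cot\alpha$ and decreases afterwards. The upper constraint matters only if $\vartheta>\alpha$, and then only between the roots $t_\pm$ of $1+\kappa t^2=t\cot\alpha$. On that interval the integrand is at most ${\rm Re}\,Q^{-3/2}$, with $Q=1+it+\kappa t^2$. We have

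$$\int Q^{-3/2}dt=\frac{2(2\kappa t+i)}{(1+4\kappa)\sqrt Q},\qquad Q(t_\pm)=\frac{t_\pm e^{i\alpha}}{\sin\alpha},$$

$$t_-^{-1/2}-t_+^{-1/2}=\sqrt\kappa\,\left(t_+^{1/2}-t_-^{1/2}\right)=\sqrt{\cot\alpha-\cot\vartheta}.$$

The constraint thus lowers the previous value $2c^{5/2}$ of the integral by

$$2\sqrt{\sin\alpha\,(\cot\alpha-\cot\vartheta)}\,\left[\sin^2\alpha-\sin\vartheta\cos\left(\vartheta+\tfrac\alpha2\right)\right]=\frac{2\sin^{5/2}(\vartheta-\alpha)}{\sqrt{\sin\vartheta}},$$

where we used $\frac52\alpha=\frac\pi2$. Hence

$$A\le B(\vartheta)=\frac2{\sqrt\pi}\;\frac{c^{5/2}\sqrt{\sin\vartheta}-p(\vartheta)}{\sqrt{1+\sin\vartheta}}, \qquad (15)$$

with $p=\sin^{5/2}(\vartheta-\alpha)$ for $\vartheta>\alpha$ and $p=0$ otherwise.

For $\vartheta\ge60^\circ$, $B\le\sqrt{2/\pi}\,(c^{5/2}-\sin^{5/2}24^\circ)<0.39$. For $\vartheta\le60^\circ$, $B$ is concave. Indeed, $\sqrt{\sin\vartheta/(1+\sin\vartheta)}$ is concave. The function $q=(1+\sin\vartheta)^{-1/2}$ is convex with $2|q'|/q\le1$, and $p''\ge2p'\ge0$ in this range, so $pq$ is convex.

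The values of $B$ at $44^\circ$, $45^\circ$ and $46^\circ$ are 0.4190, 0.4192 and 0.4189. Concavity then gives

$$A<0.42\qquad\text{(isotropic harmonic site).} \qquad (16)$$

To see how close these limits are to optimal, bind the proton by a stiff isotropic spring in a free molecule of total mass $m/\mu$. In the stiff limit $w=\mu(1+s^2)/2$, and the primitive of $Q^{-3/2}$ gives the familiar gas result

$$A=\frac{2\sqrt\mu}{\sqrt\pi\,(1+\mu)^2}. \qquad (17)$$

At $\mu=1/3$ this equals 0.366 at every temperature. So the power of $T$ in (9) cannot be improved. The constants in (9), (13) and (16) are within factors 2.2, 1.29 and 1.15 of the best possible ones.

For the one-phonon formula used in [1], the exact optimum can be found. With $\gamma=\int g(d\omega)\coth\omega/\omega$, that formula is

$$A_1=\int g(d\omega)\,\frac{\sqrt{2\omega}\,e^{-\gamma\omega}}{e^{2\omega}-1}=\int\frac{g(d\omega)\coth\omega}{\gamma\omega}\;\left[\gamma\omega e^{-\gamma\omega}\right]\frac{\sqrt{2\omega}}{e^{2\omega}+1}.$$

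The first factor on the right is a probability measure, and the bracket is at most $1/e$. Therefore

$$A_1\le\frac1e\max_{x>0}\frac{\sqrt x}{e^x+1}=0.1022\ldots \qquad (18)$$

Equality holds for a single line at $x=2\omega\approx0.739$ with weight $\tanh\omega\approx0.35$.

**Localized hydrogen.** We return to arbitrary $H$ and suppose that $r^2=\langle|\mathbf R-\langle\mathbf R\rangle|^2\rangle$ is finite. This covers anharmonic wells, hindered rotors and tunnelling centres.

We first show that $K(u,s)\le K(0,s)+uL(s)$, where $L$ is the even, nonnegative function

$$L=\begin{cases}0,&\theta\le\alpha,\\ -{\rm Re}\,z^{-5/2},&\alpha<\theta\le\theta_*,\\ \cos^{5/2}\theta\,\sin\theta,&\theta>\theta_*,\end{cases}\qquad \theta_*=3\pi/7. \qquad (19)$$

The first case was proved after (7). In the other two it suffices to bound $\partial_uK$ on $[0,\varphi_0]$, since $\varphi_0$ is the global maximum of $K$. The derivative of $\partial_uK$ has the sign of $\cos(\varphi-\frac72\theta)$. For $\theta\le\theta_*$ this is nonpositive on the whole interval, so the slope is largest at $u=0$. For $\theta>\theta_*$ the slope is largest at $\varphi=\frac72\theta-\frac32\pi$. These two values give (19).

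By (6), both ${\rm Re}\,z^{-3/2}$ and ${\rm Re}\,z^{-5/2}$ integrate to zero over all $s$. The first fact yields

$$A\le\frac1{2\sqrt{2\pi}}\int L(s)\langle u\rangle_s\,ds. \qquad (20)$$

Write $L=-{\rm Re}\,z^{-5/2}+L_1+L_2$, with $L_1\ge0$ supported on $|\theta|\le\alpha$ and $L_2\ge0$ on $|\theta|\ge\theta_*$. Their integrals are

$$\Lambda_1=\tfrac43c^{5/2}=0.7849,\qquad \Lambda_2=\tfrac43\cos^{3/2}\theta_*\left(1-\sin\tfrac32\theta_*\right)=0.0139.$$

The cosine transform $\hat L$ therefore has $\hat L(0)<0.799$.

The transform of ${\rm Re}\,z^{-5/2}$ is $\frac43\sqrt\pi\,|\omega|^{3/2}e^{-|\omega|}\le0.9688$. Since $L_1$ decreases with $|s|$, we have $\int s^2L_1\,ds\le\frac13\Lambda_1\tan^2\alpha<0.14$. Using $\cos x\ge1-x^2/2$,

$$-\hat L(\omega)\le0.9688-\Lambda_1+\Lambda_2+0.07\,\omega^2\le0.198\cosh\omega. \qquad (21)$$

Now let $\nu$ be the positive measure that places the weight $\frac12(p_i+p_f)|\langle f|\mathbf R-\langle\mathbf R\rangle|i\rangle|^2$ at $\omega=E_i-E_f$. Its total mass is $r^2$. Since $\sqrt{p_ip_f}=(p_i+p_f)/(2\cosh\omega)$, formula (4), which extends to square-integrable functions, gives

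$$\langle u\rangle_s=\frac12\int\nu(d\omega)\left(1-\frac{\cos\omega s}{\cosh\omega}\right).$$

From (20) and (21), $A\le(0.799+0.198)\,r^2/(4\sqrt{2\pi})$. In ordinary units,

$$\boxed{\;\sigma_{up}v\le0.40\,\sigma_b\sqrt{2T/m}\;\frac{mTr^2}{\hbar^2}\;} \qquad (22)$$

This limit is also of optimal order. A symmetric two-site centre with splitting $\omega$ and small separation has, directly from (2), $A\simeq\frac{\sqrt2}3\,\omega^{3/2}r^2/(e^{2\omega}+1)$. At $\omega=0.88$ this is the right side of (22) with 0.228 in place of 0.40.

Rare long-range hopping makes $r$ infinite, but it cannot add much to the rate. Suppose only that $\langle|\mathbf x-\mathbf y|^2\rangle_s\le D^2$ for times up to $t_0$. Use (19) for these times and $K(u,s)-K(0,s)\le2|s|^{-3/2}$ for later ones. This gives

$$A\le0.16\,\frac{mTD^2}{\hbar^2}+1.6\sqrt{\frac{\hbar}{2Tt_0}}. \qquad (23)$$

For $t_0=1$ ns at 300 K, the last term is below 0.006.

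**Rescattering in the wall.** Formula (2) uses plane outgoing waves. We now show that their distortion by a flat wall is small uniformly in $H$.

Let the optical potential $U(x_3)$ be real, continuous and compactly supported, with no bound state. Assume $U=\int e^{iqx_3}\hat U(q)\,dq$ with $\int|\hat U|\,dq\le U_*$. Let the incoming wave $\psi$ have energy $E\le U_*$ and satisfy $|\psi|\le\psi_0$, where $|\psi|^2$ is the neutron density. Put $\epsilon=U_*/2T$ and assume $\epsilon\le1$.

Summing over the exact final states of $h=-\nabla^2+U$, the steps leading to (5) give the scattering rate per proton:

$$\Gamma=\frac{\sigma_bv_T}{2\sqrt{2\pi}}\int ds\;e^{zE}\left\langle\psi^*(\mathbf x)\psi(\mathbf y)\,(4\pi)^{3/2}e^{-zh}(\mathbf x,\mathbf y)\right\rangle_s. \qquad (24)$$

This includes elastic incoherent scattering, so it bounds the upscattering from above. The kernel is the product of a free two-dimensional kernel, of modulus at most $1/(4\pi|z|)$, and the kernel of $e^{-zh_1}$, where $h_1=-\partial_3^2+U$.

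For $|s|\le1/\epsilon$ we expand the Feynman–Kac formula and continue it to ${\rm Re}\,z>0$. The ratio of $e^{-zh_1}(x_3,y_3)$ to the free kernel is

$$\sum_{n\ge0}\frac{(-z)^n}{n!}\int_{[0,1]^n}d^n\tau\int\prod_j\hat U(q_j)\,dq_j\;e^{i\Phi-z\mathcal Q}.$$

Here $\Phi=\sum_jq_j[(1-\tau_j)x_3+\tau_jy_3]$ is real, and $\mathcal Q=\sum_{j,l}q_jq_l[\min(\tau_j,\tau_l)-\tau_j\tau_l]\ge0$. The ratio thus differs from 1 by at most $e^{\epsilon|z|}-1$. After multiplication by $|z|^{-3/2}$, this integrates to $O(\sqrt\epsilon)$.

For $|s|>1/\epsilon$ we use the theorem of Goldberg and Schlag [17]. It states that if $\int(1+|x|)^2|U|\,dx<\infty$, the absolutely continuous part of $e^{-ish_1}$ maps $L^1$ to $L^\infty$ with norm at most $C|s|^{-1/2}$. The constant is invariant under our change of units, so it does not depend on $T$. The remaining factor $e^{-h_1}$ has norm at most $e^\epsilon$ on $L^\infty$. The full and free three-dimensional kernels are therefore both $O(|s|^{-3/2})$, and this region also contributes $O(\sqrt\epsilon)$.

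If $\Gamma_0$ denotes (24) with plane outgoing waves, we have shown that

$$|\Gamma-\Gamma_0|\le C_U\,\psi_0^2\,\sigma_b\sqrt{U_*/m}. \qquad (25)$$

The constant $C_U$ depends on the wall profile, but not on $T$ or $H$. We have not evaluated it. The Cauchy–Schwarz inequality, the marginals of $P_s$ and $\int|z|^{-3/2}ds=5.244\ldots$ also give

$$\Gamma_0\le1.05\,e^{\epsilon}\,\sigma_bv_T\,\langle|\psi(\mathbf R)|^2\rangle. \qquad (26)$$

Thus a limit of the form (9) holds for evanescent and standing waves too. For a given wall, no choice of slow excitations can make the rescattering correction exceed (25).

## Data interpretation

We keep the leading-order optical description of [1], and denote by $\sigma_{th}$ the cross section referred to 2200 m/s. From (1), $\sigma_{th}=82.9A$ b at 300 K and $42.0A$ b at 77 K. For orientation, the polyethylene result of [5] corresponds to $A\approx0.04$, and a gas of free protons to $A=0.28$.

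In the subbarrier model, hydrogen is spread uniformly over the penetration depth. With the values $c_H\le8\%$ and $\langle b\rangle=6.09$ fm of [1], and $\lambda=1.798$ Å, the loss factor is

$$\eta=\frac{c_H\sigma_{th}}{2\lambda\langle b\rangle}\le3.65\cdot10^{-6}\;\sigma_{th}[{\rm b}]. \qquad (27)$$

The temperature dependent part of the measured loss factor is $\eta(300\,{\rm K})\approx3.3\cdot10^{-4}/\rho$. The numerator is Serebrov's reading of the data for the geometrical wall area [6], and $\rho$ is the roughness factor. The value at 77 K is about seven times smaller [1]. The authors of [1] adopted $\rho=2$, which reproduces their $\eta(77\,{\rm K})\approx2.5\cdot10^{-5}$ to within 6%.

If this loss is upscattering, the subtraction of the 10 K value can only underestimate it. The subbarrier model therefore needs

$$A(300\,{\rm K})\gtrsim1.09/\rho,\qquad A(77\,{\rm K})\gtrsim0.307/\rho. \qquad (28)$$

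The table compares the first requirement with our limits.

| Hydrogen dynamics | Limit on $A$ at 300 K | Limit on $\sigma_{th}$ | Model excluded for |
|---|---|---|---|
| Arbitrary, (9) | 0.80 | 66 b | $\rho<1.3$ |
| Harmonic, all phonon orders, (13) | 0.47 | 39 b | $\rho<2.3$ |
| Harmonic and isotropic, (16) | 0.42 | 35 b | $\rho<2.5$ |
| Arbitrary with $r^2\le0.1$ Å$^2$, (22) | 0.25 | 21 b | $\rho<4.3$ |
| One-phonon formula, any spectrum, (18) | 0.103 | 8.5 b | $\rho<10$ |

At $\rho=2$, no vibrational spectrum can rescue the subbarrier model. Neither can a gas of free particles, Langevin diffusion, or any mixture of these.

For anharmonic binding, (22) at 77 K requires $r^2\gtrsim0.24$ Å$^2$, averaged over the protons. The optical modes of 90–116 meV considered in [1] give only 0.05–0.07 Å$^2$.

The exclusion is not complete. At $\rho=2$ it leaves open strongly anharmonic motion of large amplitude. The absolute normalization of the data is also uncertain, which is why the table gives thresholds in $\rho$. Within those thresholds, either the neutrons reach more hydrogen than (27) allows, as in the film model, or part of the temperature dependence has another cause, such as the leak proposed in [6]. The inequalities do not choose between the two.

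It was concluded in [1] that an upper limit on low temperature upscattering requires a measurement down to 4 K. Our results supply such a limit once the accessible amount of hydrogen is known. At 4 K, (9) gives $\sigma_{th}\le7.7$ b for any equilibrium state. For $r^2\le0.1$ Å$^2$, (22) gives 0.032 b, or $\eta\le1.2\cdot10^{-7}$ in (27).

At 6.5 K, the temperature of the beryllium experiment [3], formula (22) becomes

$$\sigma_{th}\le0.66\ {\rm b}\times(r/1\,\text{Å})^2. \qquad (29)$$

The capture cross section of hydrogen is 0.333 b. Hydrogen with $r\le0.7$ Å therefore captures more UCN at this temperature than it upscatters, whatever soft modes or tunnelling levels it has. If such hydrogen caused the anomalous loss, at least half of that loss would appear as 2.2 MeV capture γ-rays.

## Summary

Thermal equilibrium alone limits UCN upscattering by a proton to $0.80\,\sigma_bv_T/v$. Harmonic dynamics lowers the constant to 0.47, or 0.42 at isotropic sites. Localization gives the $T^{3/2}$ law (22). Explicit examples come within a factor 2.2 or better of each of these limits, although the exact optimal constants remain unknown. The correction from rescattering in a flat wall is bounded independently of the hydrogen dynamics.

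For the copper data with their published normalization, these results extend the rejection of the subbarrier model from three trial spectra to all harmonic systems and all tightly localized anharmonic ones.

The limits concern scattering by individual protons in equilibrium. They do not cover coherent scattering on nanoparticles or surface waves, spin correlations inside molecules such as H$_2$, or energy released by frozen ortho-hydrogen.

The $(n,\gamma)$ technique offers a direct test, because it measures the ratio of upscattering to capture on the same protons. Roughness and coverage cancel in this ratio, and (9) limits it to about $11.5\sqrt{T/1\,{\rm K}}$. A larger value would show that the upscattering is not due to independent protons in equilibrium.
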